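\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\loss}{\mathrm{loss}}

\title{Tight Democratic Guarantees for Fair Division Between Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are divided between two groups, what fraction of each group can be guaranteed a fair share?
We prove that there is always an allocation in which two thirds of the agents in each group receive one of their two favorite goods.
This fraction is optimal, improves upon the previous bound of $3/5$, and confirms a conjecture of Segal-Halevi and Suksompong.
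For the $c$ favorite goods, and for the $1$-out-of-$c$ maximin share (MMS) with binary utilities, we show that the optimal fraction of dissatisfied agents is $(1+o(1))2^{-c}$, closing a gap of a factor of $2$.
We also show that no positive fraction of additive agents can be guaranteed their exact MMS, whereas the optimal fraction for $(1-\varepsilon)$-MMS is $\exp(-\widetilde{\Theta}(1/\varepsilon))$.
\end{abstract}

\section{Introduction}

Many resources are awarded to groups rather than to individuals.
When two towns divide public facilities, or two departments divide equipment, every member of a group has access to whatever the group receives.
The members may nevertheless disagree about which goods are worth having, so an outcome that one of them finds fair can be worthless to another.

A standard benchmark for indivisible goods is the \emph{maximin share (MMS)} of \citet{Budish11}.
With two recipients, this is the utility that an agent can secure by splitting the goods in two and letting the other side choose.
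In the group setting, even very weak versions of this benchmark cannot be met for everyone \citep{Suksompong18}.
Suppose that there are three goods and that each group has three agents, each of whom values a different pair of goods.
Some group receives at most one good, and one of its members is left with utility zero.

For this reason, \citet{SegalhaleviSu19} proposed \emph{democratic fairness}.
An allocation is \emph{$h$-democratic} with respect to a fairness notion if it is fair to at least an $h$ fraction of the agents in each group.
A basic notion in their framework is \emph{$1$-of-best-$2$ fairness}, which asks that an agent's utility be at least that of her second favorite good.
It implies that every agent with a positive MMS receives positive utility.
The example above rules out any $h>2/3$ for this notion.
Segal-Halevi and Suksompong achieved $h=3/5$ and conjectured that $h=2/3$ is always attainable.
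They also left open the optimal fractions for ordinal and multiplicative relaxations of MMS.
How large a part of each group can be satisfied under these notions?

\subsection{Our Results}

We consider two groups of arbitrary sizes whose members have additive utilities; formal definitions appear in Section~\ref{sec:prelim}.
Our first result confirms the conjecture.

\begin{theorem}[Two best goods]\label{thm:main-two}
A $2/3$-democratic $1$-of-best-$2$ allocation always exists and can be found in polynomial time.
\end{theorem}

Next, we turn to $1$-of-best-$c$ fairness and, for binary utilities, to the stronger notion of $1$-out-of-$c$ MMS fairness.
For both notions, \citet{SegalhaleviSu19} showed that no fraction above $1-2^{-c}$ can be guaranteed, while their protocols may leave about twice as many agents dissatisfied as this bound requires.
We show that the factor of $2$ can be removed.

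\begin{theorem}[Ordinal guarantees]\label{thm:main-c}
For every $c\ge 2$, there is a value
\[
h = 1-\left(1+O(c^{-1/2})\right)2^{-c}
\]
such that an $h$-democratic $1$-of-best-$c$ allocation always exists.
If the utilities are binary, the same holds for $1$-out-of-$c$ MMS fairness.
\end{theorem}

Finally, we consider giving agents a $q$ fraction of their MMS.
For $q>1/2$, it was known that $h$ cannot exceed $1/3$, and whether any positive $h$ is attainable was left open \citep[Table~1]{SegalhaleviSu19}.
The answer is positive exactly when $q<1$.

\begin{theorem}[Near-exact MMS]\label{thm:main-q}
For $\varepsilon\in[0,1/2]$, let $h(\varepsilon)$ be the supremum of the values $h$ for which an $h$-democratic $(1-\varepsilon)$-MMS allocation always exists.
Then $h(0)=0$, and for $\varepsilon>0$,
\[
\tfrac14\left(\varepsilon/8\right)^{2/\varepsilon}\le h(\varepsilon)\le \exp(-\Omega(1/\varepsilon)).
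\]
\end{theorem}

Table~\ref{tab:summary} compares these results with the previous bounds.
In addition, we show that more than half of each group can be guaranteed $q$-MMS for every $q<1/3$, and that the restriction to binary utilities in Theorem~\ref{thm:main-c} is necessary.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Fairness notion & Previous bounds & This paper\\
\midrule
$1$-of-best-$2$ & $[3/5,\;2/3]$ & $2/3$\\
$1$-of-best-$c$ & $[1-2/(2^c+1),\;1-2^{-c}]$ & $1-(1+o(1))2^{-c}$\\
$1$-out-of-$c$ MMS (binary) & $[1-2^{1-c},\;1-2^{-c}]$ & $1-(1+o(1))2^{-c}$\\
$(1-\varepsilon)$-MMS, $0<\varepsilon<1/2$ & $[0,\;1/3]$ & $\exp(-\widetilde\Theta(1/\varepsilon))$\\
Exact MMS & $[0,\;1/3]$ & $0$\\
\bottomrule
\end{tabular}
\caption{The optimal democratic fraction for two groups. The previous bounds are due to \citet{SegalhaleviSu19}, and $\widetilde\Theta$ hides a factor of $\log(1/\varepsilon)$.}
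\label{tab:summary}
\end{table}

\subsection{Additional Related Work}

Most work on dividing indivisible goods among groups requires fairness for every agent.
\citet{Suksompong18} studied multiplicative approximations of MMS under this requirement, and \citet{ManurangsiSu24} studied ordinal ones.
\citet{KyropoulouSuVo20} and \citet{GolzYa25} considered relaxations of envy-freeness.
Such guarantees necessarily deteriorate as the groups grow, whereas democratic guarantees do not depend on the group sizes.

Theorem~\ref{thm:main-two} can be viewed as a result on \emph{judicious partitions} \citep{BollobasSc02}.
It is classical that each side of a maximum cut meets at least two thirds of the edges of a graph, which handles the case of two groups with identical preferences.
Bollob\'as and Thomason conjectured an extension to $r$-partitions of $r$-uniform hypergraphs, with the fraction $r/(2r-1)$.
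This was proved for $r=3$ by \citet{Haslegrave12} and recently for all $r$ by \citet{LinZe26}.
These results evaluate every part against the same hypergraph.
In our problem, each side has its own graph.

Our proofs use the potential function of \citet{ErdosSe73}, which also underlies the picking protocol of \citet{SegalhaleviSu19}.
This potential gives the group that picks first the guarantee of a uniformly random allocation, but the group that picks second can lose a factor of $2$.
Our approach is to allocate some goods in advance so that picking second does little harm.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a finite set of goods, and let $N_1,N_2$ be two groups of $n_1,n_2\ge1$ agents.
Whenever $i$ and $j$ denote groups, we assume that $\{i,j\}=\{1,2\}$.
Each agent $a$ has an additive utility function $u_a:2^M\to\mathbb{R}_{\ge0}$.
It is \emph{binary} if every good has utility $0$ or $1$.
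An \emph{allocation} is an ordered partition $(A_1,A_2)$ of $M$, in which each agent $a\in N_i$ obtains utility $u_a(A_i)$.

\subsection{Fairness Notions}

For an integer $c\ge2$, let $\MMS^c_a$ be the maximum, over all partitions of $M$ into $c$ parts, of agent $a$'s utility for the worst part.
We write $\MMS_a=\MMS^2_a$.
By adding goods of utility zero, we may assume that $|M|\ge c$.

\begin{definition}
For an agent $a\in N_i$, an allocation $(A_1,A_2)$ is
\begin{itemize}
\item \emph{$1$-of-best-$c$} if $u_a(A_i)$ is at least her utility for her $c$-th most valuable good;
\item \emph{$1$-out-of-$c$ MMS} if $u_a(A_i)\ge\MMS^c_a$;
\item \emph{$q$-MMS} if $u_a(A_i)\ge q\cdot\MMS_a$.
\end{itemize}
The allocation is \emph{$h$-democratic} with respect to one of these notions if the notion holds for at least $hn_i$ agents in $N_i$, for both $i\in\{1,2\}$.
\end{definition}

\subsection{Weighted Families and Potentials}

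We will represent group $i$ by non-negative weights $w_i(e)$ on subsets $e\subseteq M$, which we call \emph{edges}.
The \emph{loss} of group $i$ in an allocation is
\[
\loss_i=\sum_{e:\,e\cap A_i=\emptyset}w_i(e).
\]

A \emph{partial allocation} consists of disjoint sets $A_1,A_2\subseteq M$.
The goods in $R=M\setminus(A_1\cup A_2)$ are \emph{free}.
For group $i$, an edge is \emph{covered} if it meets $A_i$, and \emph{live} otherwise.
For $v\in R$, define
\[
\Phi_i=\sum_{e\text{ live}}w_i(e)2^{-|e\cap R|},
\qquad
\varphi_i(v)=\sum_{e\text{ live},\,v\in e}w_i(e)2^{-|e\cap R|}.
\]
The \emph{potential} $\Phi_i$ is the expected loss of group $i$ when the free goods are assigned by independent fair coins.
It decreases by $\varphi_i(v)$ if group $i$ takes $v$, and increases by $\varphi_i(v)$ if group $j$ does.
Thus,
\[
\Phi_i^+=\Phi_i+\max_{v\in R}\varphi_i(v)
\]
is the largest value that the potential can have after one pick by group $j$.
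If $R=\emptyset$, we set $\Phi_i^+=\Phi_i$.
We include the short proof of the following known fact.

\begin{lemma}[\citealp{ErdosSe73,SegalhaleviSu19}]\label{lem:picking}
For either choice of $i$, every partial allocation can be extended to an allocation with $\loss_i\le\Phi_i^+$ and $\loss_j\le\Phi_j$.
\end{lemma}

\begin{proof}
The groups pick alternately, starting with group $j$, and each group always takes a free good that maximizes its own $\varphi$.
A group's own pick does not increase any of its $\varphi$ values.
Hence, the next pick of the other group raises its potential by no more than its own pick lowered it.
The final loss of each group is therefore at most its potential just before its first turn.
\end{proof}

\section{The Two Best Goods}\label{sec:two}

In this section, we establish Theorem~\ref{thm:main-two} through the following statement about graphs.

\begin{theorem}\label{thm:graphs}
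Suppose that all edges have size two and that each of $w_1,w_2$ has total weight $1$.
Then there is an allocation with $\loss_1,\loss_2\le1/3$, and it can be found in polynomial time.
\end{theorem}

The plan is to show that the degrees in a counterexample have a gap: every good is either important to both groups or unimportant to both.
There are at most five goods of the former kind, and we show how to allocate them in each case.

Fix a counterexample to the existence claim.
We may assume that it contains a good that lies in no edge of positive weight.
Write $uv$ for the edge $\{u,v\}$, and let
\[
d_i(v)=\sum_{u\ne v}w_i(uv),\qquad \Delta_i=\max_{v\in M}d_i(v),\qquad \eta_i=\Delta_i-\frac13.
\]
Given a partial allocation and a group $i$, set $\sigma_v=-1,0,1$ according to whether $v$ belongs to $A_i$, $R$, or $A_j$.
We have
\begin{equation}\label{eq:expand}
4\Phi_i=\sum_{uv}w_i(uv)(1+\sigma_u)(1+\sigma_v)=1+\sum_v\sigma_vd_i(v)+\sum_{uv}\sigma_u\sigma_vw_i(uv).
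\end{equation}
Moreover, every free good $t$ satisfies
\begin{equation}\label{eq:free}
4\varphi_i(t)\le 2d_i(t).
\end{equation}

Call a good $v$ \emph{heavy} if $d_i(v)>1/3$ for both $i$, and \emph{light} if $d_i(v)<\eta_i$ for both $i$.
Let $H$ be the set of heavy goods.

\begin{lemma}\label{lem:gap}
We have $\Delta_1,\Delta_2<2/3$, and every good is heavy or light.
Moreover, every good of maximum degree for either group is heavy, and $1\le|H|\le5$.
\end{lemma}

\begin{proof}
If $d_i(v)\ge2/3$, giving $v$ to group $i$ and all other goods to group $j$ yields $\loss_i\le1/3$ and $\loss_j=0$.
Hence $\Delta_i<2/3$, that is, $\eta_i<1/3$.

We claim that $d_j(v)\le1/3$ implies $d_i(v)<\eta_i$.
Otherwise, allocate only $v$, and give it to group $i$.
By \eqref{eq:expand},
\[
4\Phi_j=1+d_j(v)\le\frac43
\qquad\text{and}\qquad
4\Phi_i^+\le1-d_i(v)+\Delta_i\le\frac43,
\]
so Lemma~\ref{lem:picking} gives a contradiction.

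If $v$ is not heavy, then $d_j(v)\le1/3$ for some $j$.
The claim gives $d_i(v)<\eta_i<1/3$, and a second application gives $d_j(v)<\eta_j$.
Thus $v$ is light.
A good of degree $\Delta_i$ cannot be light, so it is heavy.
Finally, $|H|\le5$ because the degrees of each group sum to $2$.
\end{proof}

From now on, we omit the subscript $1$ from $w_1,d_1,\Delta_1,\eta_1$, and we fix a good $v\in H$ with $d(v)=\Delta$.

\begin{lemma}\label{lem:few}
We have $|H|\ge3$.
\end{lemma}

\begin{proof}
Suppose first that $H=\{v\}$.
For $u\ne v$, let
\[
p(u)=w_2(uv)+\frac12\sum_{u'\notin\{u,v\}}w_2(uu').
\]
These numbers sum to $1$, and every allocation satisfies $\loss_2\le\sum_{u\in A_1\setminus\{v\}}p(u)$.
Give $v$ to group~$1$, and repeat the following round until the goods run out.
Group~$2$ takes two free goods with the largest values of $p$.
Then group~$1$ takes a free good that covers the largest weight of its live edges.

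Each pick of group~$1$ is preceded in its round by two picks of at least the same $p$ value, so $\loss_2\le1/3$.
To bound $U=\loss_1$, let $m(u)$ be the weight of the live edges of group~$1$ containing $u$ at the time that $u$ is picked.
An edge that is never covered has both endpoints in $A_2$, so $2U\le\sum_{u\in A_2}m(u)$.
The goods that group~$2$ picks in the first round are light and have $m(u)<\eta$.
In each later round, both of its picks have $m(u)$ at most the weight newly covered by group~$1$ in the preceding round.
The total weight covered during the rounds is $1-\Delta-U$.
It follows that
\[
2U\le2\eta+2(1-\Delta-U)=\frac43-2U.
\]
Hence $U\le1/3$, a contradiction.

Suppose next that $H=\{v,y\}$.
Give $v$ to group~$1$ and $y$ to group~$2$.
By \eqref{eq:expand}, we have $4\Phi_2\le1-d_2(y)+d_2(v)<4/3$.
All free goods are light, and $d(y)-w(vy)\le1-\Delta$.
Thus, \eqref{eq:expand} and \eqref{eq:free} give
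\[
4\Phi_1^+\le1-\Delta+d(y)-w(vy)+2\eta\le2(1-\Delta)+2\eta=\frac43.
\]
Lemma~\ref{lem:picking} again gives a contradiction.
\end{proof}

For $u\in H$, let $x_u=d(u)-1/3>0$, so that $x_v=\eta$.
The next lemma shows that any two heavy goods share an edge whose weight exceeds their combined excess.

\begin{lemma}\label{lem:pairs}
For all distinct $u,u'\in H$, we have $w(uu')>x_u+x_{u'}$.
\end{lemma}

\begin{proof}
If a set $P$ of two goods covers weight at least $2/3$ for group $i$, then $w_j(P)>1/3$.
Indeed, otherwise we could give $P$ to group $i$ and all other goods to group $j$.

Suppose that $w(uu')\le x_u+x_{u'}$.
Then $\{u,u'\}$ covers weight $d(u)+d(u')-w(uu')\ge2/3$ for group~$1$, so $w_2(uu')>1/3$.
By Lemma~\ref{lem:few}, there is a good $y\in H\setminus\{u,u'\}$.
Each of $\{u,y\}$ and $\{u',y\}$ covers weight at least $w_2(uu')+d_2(y)>2/3$ for group~$2$.
Hence $w(uy),w(u'y)>1/3$.
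This gives $d(y)>2/3$, contradicting Lemma~\ref{lem:gap}.
\end{proof}

To handle the remaining cases, we let group~$2$ choose from sets that are prepared for group~$1$, as in Picker--Chooser games \citep{Beck08}.
An \emph{offer} is a collection of disjoint sets of goods, called \emph{blocks}, of which at most one has size three and the others have size two.
An \emph{outcome} of the offer is a partial allocation that gives one good from each block to group~$2$, gives the rest of each block to group~$1$, and leaves all other goods free.

\begin{lemma}\label{lem:offer}
Every offer has an outcome with $\Phi_2\le1/3$.
\end{lemma}

\begin{proof}
Choose an outcome uniformly at random, and assign the free goods by independent fair coins.
An edge inside the block of size three ends up in $A_1$ with probability $1/3$, and a block of size two never does.
The endpoints of any other edge are assigned independently, so both go to group~$1$ with probability at most $\frac23\cdot\frac12=\frac13$.
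The average of $\Phi_2$ over the outcomes is therefore at most $1/3$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemmas~\ref{lem:picking} and~\ref{lem:offer}, we reach a contradiction if we find an offer all of whose outcomes satisfy $\Phi_1^+\le1/3$.
Since $3\le|H|\le5$, one of the following cases applies.
Covered and live edges refer to group~$1$ throughout.

\medskip
\textbf{Case 1}: $|H|=3$, or $|H|=4$ and every perfect matching on $H$ has $w$-weight at most $1/3$.

Offer a single block consisting of three heavy goods, one of which is $v$.
Suppose that group~$1$ receives $g,g'$ and group~$2$ receives $\ell$.
Let $C$ be the weight covered by $\{g,g'\}$, and let $y$ be any free good.
If group~$2$ also takes $y$, then every live edge other than $\ell y$ has a free endpoint.
The potential of group~$1$ is then at most $(1-C+w(\ell y))/2$.
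It therefore suffices to prove that
\begin{equation}\label{eq:case1}
w(\ell y)\le C-\frac13.
\end{equation}

Assume that $y$ is light, so that $w(\ell y)\le d(y)<\eta$.
If $v\in\{g,g'\}$, then $C\ge\Delta=1/3+\eta$.
If $v=\ell$, then Lemma~\ref{lem:pairs} gives $C\ge d(g)+w(g'v)>1/3+\eta$.
Either way, \eqref{eq:case1} holds.

If $y$ is heavy, then $\{gg',\ell y\}$ is a perfect matching on $H$, so $w(\ell y)\le1/3-w(gg')$.
Since $C=d(g)+d(g')-w(gg')>2/3-w(gg')$, we again obtain \eqref{eq:case1}.

\medskip
\textbf{Case 2}: $|H|=4$ and some perfect matching on $H$ has $w$-weight $\mu>1/3$.

Offer the two edges of this matching as blocks.
Given an outcome, write them as $g\ell$ and $g'\ell'$, where group~$1$ receives $g,g'$.
The other two perfect matchings on $H$ have weights
\[
\mu'=w(gg')+w(\ell\ell')\qquad\text{and}\qquad\mu''=w(g\ell')+w(g'\ell).
\]
By Lemma~\ref{lem:pairs}, we have $\mu''>\sum_{u\in H}x_u\ge\eta$.
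Equation~\eqref{eq:expand} now yields
\[
4\Phi_1=1+x_\ell+x_{\ell'}-x_g-x_{g'}-\mu+\mu'-\mu''<1-\mu+\mu'.
\]
Every free good $t$ is light, so $d(t)<\eta<\mu''$.
Since the total weight is $1$, we also have $\mu+\mu'+\mu''+d(t)\le1$.
Together, these give $\mu'+2d(t)<1-\mu$.
By \eqref{eq:free}, we conclude that $4\Phi_1^+<2-2\mu<4/3$.

\medskip
\textbf{Case 3}: $|H|=5$.

Let $e$ be an edge of maximum $w$-weight inside $H$, and offer the blocks $e$ and $H\setminus e$.
Suppose that group~$2$ receives $\ell\in e$ and $\ell'\in H\setminus e$.
Let $K=H\setminus\{\ell,\ell'\}$, and let $C$ be the weight covered by $K$.
Counting each covered edge at most twice and applying Lemma~\ref{lem:pairs}, we get
\[
2C\ge\sum_{g\in K}\big(d(g)+w(g\ell)+w(g\ell')\big)>1+3\sum_{u\in H}x_u\ge1+3\eta.
\]
Let $b$ and $b'$ be the weights of the live edges containing $\ell$ and $\ell'$, respectively.
Fix $g\in K\setminus e$.
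By Lemma~\ref{lem:pairs},
\[
b\le d(\ell)-w(e)-w(g\ell)<\frac13-w(e)
\qquad\text{and}\qquad
b'\le d(\ell')-w(g\ell')<\frac13.
\]
In $4\Phi_1$, a live edge has coefficient $1$, $2$, or $4$ according to whether it contains zero, one, or two of $\ell,\ell'$.
Since $w(\ell\ell')\le w(e)$, it follows that
\[
4\Phi_1=(1-C)+b+b'+w(\ell\ell')<\frac{1-3\eta}{2}+\frac23.
\]
All free goods are light and $\eta<1/3$, so \eqref{eq:free} gives $4\Phi_1^+<7/6+\eta/2<4/3$.

\medskip
This proves existence.
The proof only considers three types of allocations: those that give some group at most two goods, those obtained by applying Lemma~\ref{lem:picking} to a partial allocation of at most five goods, and the one produced by the rounds in Lemma~\ref{lem:few}.
We can construct and check all of them in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-two}]
For each agent in $N_i$, add weight $1/n_i$ to the edge formed by her two most valuable goods, breaking ties arbitrarily.
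She is satisfied whenever this edge is covered, so the result follows from Theorem~\ref{thm:graphs}.
\end{proof}

For $q\le1/2$, \citet{SegalhaleviSu19} guaranteed $q$-MMS to half of each group and left open whether a larger fraction is possible.
Theorem~\ref{thm:graphs} shows that it is whenever $q<1/3$.

\begin{corollary}\label{cor:q}
For every $q\in(0,1/3)$, an $h$-democratic $q$-MMS allocation always exists for $h=1-\frac{1}{3(1-q)}$.
\end{corollary}

\begin{proof}
Consider an agent $a\in N_i$ with $\MMS_a>0$, and let $(B_1,B_2)$ be a partition attaining her MMS.
Form a random edge by independently drawing one good from each part, with probabilities proportional to her utilities.
Spread weight $1/n_i$ according to this distribution.
If $u_a(A_i)<q\cdot\MMS_a$, the edge meets $A_i$ with probability at most
\[
\frac{u_a(A_i\cap B_1)}{u_a(B_1)}+\frac{u_a(A_i\cap B_2)}{u_a(B_2)}<q.
\]
Agents whose MMS is zero are always satisfied, and we place their weight arbitrarily.
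The dissatisfied fraction of group $i$ is thus at most $\loss_i/(1-q)$, and we apply Theorem~\ref{thm:graphs}.
\end{proof}

\section{Ordinal Guarantees}\label{sec:ordinal}

We now prove Theorem~\ref{thm:main-c}.
The main step is to show that, for large edges, both groups can simultaneously do almost as well as they do on average in a uniformly random allocation.

\begin{theorem}\label{thm:hyper}
Suppose that every edge has size between $c$ and $c+2$, and that $\sum_ew_i(e)2^{-|e|}\le\beta$ for both $i$, where $\beta>0$.
Then there is an allocation with
\[
\loss_1,\loss_2\le\left(1+O(c^{-1/2})\right)\beta,
\]
where the implied constant is absolute.
\end{theorem}

The idea is to choose a partial allocation that minimizes the sum of the square roots of the two potentials.
By concavity, no free good can then carry a large part of the larger potential.
As long as the live edges still contain many free goods on average, minimality also forces the two potentials to be nearly equal.
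We ensure this last condition by adding a small penalty for each good that a live edge loses.

\begin{proof}
By scaling the weights, assume that $\beta=1$.
Lemma~\ref{lem:picking} always gives losses of at most $2$, so we may assume that $c$ is sufficiently large.
Let $\theta=c^{-1/2}$.
For a partial allocation $(A_1,A_2)$ and $\lambda\in[0,\theta]$, define
\[
Q_i=\sum_{e:\,e\cap A_i=\emptyset}w_i(e)\,2^{-|e\cap R|}\exp(\lambda|e\cap A_j|),
\qquad
F=\sqrt{Q_1}+\sqrt{Q_2}+2\left(1-\frac\lambda\theta\right).
\]
Choose the partial allocation and $\lambda$ jointly to minimize $F$.
The empty partial allocation with $\lambda=\theta$ has $F\le2$, so our choice satisfies
\begin{equation}\label{eq:sum}
\sqrt{Q_1}+\sqrt{Q_2}\le\frac{2\lambda}{\theta}\le2.
\end{equation}
Assume without loss of generality that $Q_1\ge Q_2$.
Then $\Phi_2\le Q_2\le1$.
By Lemma~\ref{lem:picking}, it remains to show that $\Phi_1^+\le1+O(\theta)$.
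If $Q_1\le1/2$, this follows from $\Phi_1^+\le2\Phi_1\le2Q_1$.
Assume therefore that $Q_1>1/2$.
In particular, \eqref{eq:sum} implies that $\lambda>0$.

We first use minimality with respect to $\lambda$.
Let $\alpha$ be the average of $|e\cap A_2|$ over the live edges of group~$1$, weighted by their contributions to $Q_1$.
The derivative of $\sqrt{Q_1}$ with respect to $\lambda$ is $\alpha\sqrt{Q_1}/2$, and $\sqrt{Q_2}$ is non-decreasing in $\lambda$.
Since decreasing $\lambda$ cannot decrease $F$, we have $\alpha\sqrt{Q_1}/2\le2/\theta$.
Hence
\begin{equation}\label{eq:alpha}
\alpha\le6\sqrt c.
\end{equation}

Next, we use minimality with respect to the partial allocation.
For a free good $v$, let $\delta_i(v)\in[0,1]$ be the fraction of $Q_i$ contributed by the edges containing $v$, with $\delta_i(v)=0$ if $Q_i=0$.
Let $z=2\exp(\lambda)-1=1+O(\theta)$.
Giving $v$ to group $i$ multiplies $Q_i$ by $1-\delta_i(v)$ and $Q_j$ by $1+z\delta_j(v)$.
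This cannot decrease $F$.
Using $\sqrt{1-x}\le1-x/2-x^2/8$ for $x\in[0,1]$ and $\sqrt{1+x}\le1+x/2$ for $x\ge0$, we obtain, for both $i$,
\begin{equation}\label{eq:local}
\sqrt{Q_i}\left(\delta_i(v)+\frac{\delta_i(v)^2}{4}\right)\le z\sqrt{Q_j}\,\delta_j(v).
\end{equation}
Chaining the inequalities for $i=1$ and $i=2$ gives $\delta_1(v)+\delta_1(v)^2/4\le z^2\delta_1(v)$.
Thus,
\begin{equation}\label{eq:small}
\delta_1(v)\le4(z^2-1)=O(\theta)\qquad\text{for all }v\in R.
\end{equation}

The sum $\sum_{v\in R}\delta_1(v)$ is the weighted average number of free goods in a live edge of group~$1$, so it is at least $c-\alpha$.
Similarly, $\sum_{v\in R}\delta_2(v)\le c+2$.
Summing \eqref{eq:local} for $i=1$ over all free goods and applying \eqref{eq:alpha}, we get
\[
\sqrt{Q_2}\ge\frac{c-6\sqrt c}{z(c+2)}\sqrt{Q_1}=(1-O(\theta))\sqrt{Q_1}.
\]
Together with \eqref{eq:sum}, this implies that $Q_1\le1+O(\theta)$.
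Finally, $\Phi_1\le Q_1$ and $\varphi_1(v)\le\delta_1(v)Q_1$, so \eqref{eq:small} yields $\Phi_1^+\le1+O(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-c}]
By adjusting the implied constant, we may assume that $c$ is sufficiently large.
For $1$-of-best-$c$ fairness, let each agent in $N_i$ contribute weight $1/n_i$ to the set of her $c$ most valuable goods, and apply Theorem~\ref{thm:hyper} with $\beta=2^{-c}$.

Now suppose that the utilities are binary.
An agent $a\in N_i$ who values $r$ goods has $\MMS^c_a=s$, where $s=\lfloor r/c\rfloor$.
If $s=0$, she is always satisfied and contributes no weight.
If $s=1$, she contributes weight $1/n_i$ to one set of $c$ goods that she values.
If $s\ge2$, fix a set $D$ of $cs$ goods that she values, and spread weight $4/n_i$ uniformly over the subsets of $D$ of size $c+2$.
In every case, her contribution to $\sum_ew_i(e)2^{-|e|}$ is at most $2^{-c}/n_i$.

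We claim that every dissatisfied agent contributes at least $1/n_i$ to $\loss_i$.
This is clear for $s=1$.
For $s\ge2$, we have $|D\cap A_i|\le s-1$.
Since $cs-t\ge(c-1)(s-1)$ for $0\le t\le c+1$, a random subset of $D$ of size $c+2$ avoids $A_i$ with probability at least
\[
\prod_{t=0}^{c+1}\left(1-\frac{s-1}{cs-t}\right)\ge\left(1-\frac1{c-1}\right)^{c+2}\ge\frac14,
\]
where the last inequality holds for large $c$.
This proves the claim, and Theorem~\ref{thm:hyper} with $\beta=2^{-c}$ completes the proof.
\end{proof}

For general additive utilities, the $1$-out-of-$c$ MMS is strictly harder to guarantee when $c$ is large.
The following bounds are short consequences of a lemma and a construction of \citet{ManurangsiSu24}.

\begin{proposition}\label{prop:additive}
Let $c\ge3$.
For additive utilities, an $h$-democratic $1$-out-of-$c$ MMS allocation always exists if $h=1-2^{2-c}$, but may fail to exist if $h>1-2^{1-c}$.
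\end{proposition}

\begin{proof}
By \citet[Lemma~5.3]{ManurangsiSu24}, a uniformly random subset of $M$ has utility less than $\MMS^c_a$ for agent $a$ with probability less than $2^{1-c}$.
By Markov's inequality, in a uniformly random allocation, the dissatisfied fraction of a given group exceeds $2^{2-c}$ with probability less than $1/2$.
The first claim follows from the union bound.

For the second claim, we use the utilities from Lemma~4.1 of the same paper.
Take $2m$ goods, where $m\ge c$.
For every set $J$ of $c-1$ goods, each group has an agent with utility $1$ for each good in $J$ and $1/(2m-c+1)$ for each other good.
Her $1$-out-of-$c$ MMS is $1$.
Some group receives at most $m$ goods, and an agent in this group is satisfied only if the bundle meets her set $J$.
The dissatisfied fraction is therefore at least $\binom{m}{c-1}/\binom{2m}{c-1}$, which tends to $2^{1-c}$ as $m$ grows.
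\end{proof}

\section{Near-Exact Maximin Shares}\label{sec:exact}

In this section, we prove Theorem~\ref{thm:main-q}.
We say that an agent $a$ \emph{accepts} a set $S$ if $u_a(S)\ge(1-\varepsilon)\MMS_a$.
Every agent accepts at least one side of every partition of $M$ into two sets.
As in the cut-and-choose protocol of \citet{SegalhaleviSu19}, we place the goods on a line, but we choose their order at random.

\begin{lemma}\label{lem:order}
Let $\varepsilon\in(0,1/2]$, and order the goods uniformly at random.
For each agent, with probability at least $\frac12(\varepsilon/8)^{2/\varepsilon}$, there is a prefix $S$ such that she accepts both $S$ and $M\setminus S$.
\end{lemma}

\begin{proof}
The statement is trivial if her MMS is zero, so assume that it is $1$ and is attained by the partition $(B_1,B_2)$.
Decrease her utilities so that each part has utility exactly $1$.
It suffices to find a prefix whose modified utility lies in $[1-\varepsilon,1+\varepsilon]$.
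Call a good \emph{large} if its modified utility exceeds $\varepsilon$, and \emph{small} otherwise.
There are at most $2/\varepsilon$ large goods.

Generate the order by giving each good an independent uniform position in $[0,1]$.
Let $I_1=[0,\varepsilon/8]$ and $I_2=[1-\varepsilon/8,1]$.
With probability at least $(\varepsilon/8)^{2/\varepsilon}$, all large goods of $B_1$ lie in $I_1$ and all large goods of $B_2$ lie in $I_2$.
The small goods in $I_1\cup I_2$ have expected total utility at most $\varepsilon/2$, so their total utility is at most $\varepsilon$ with probability at least $1/2$.
These two events are independent.

If both occur, the prefix of goods in $I_1$ has utility at most $1+\varepsilon$, and the prefix of goods before $I_2$ has utility at least $1-\varepsilon$.
These prefixes differ only in small goods.
Hence, one of them or a prefix between them has utility in $[1-\varepsilon,1+\varepsilon]$.
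\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-q}]
We begin with the lower bound.
Let $\varepsilon>0$ and $h=\frac14(\varepsilon/8)^{2/\varepsilon}$, and suppose that some instance has no $h$-democratic $(1-\varepsilon)$-MMS allocation.
Call a set \emph{poor} if fewer than $hn_1$ agents of group~$1$ accept it.
For every $S\subseteq M$, at least one of $S$ and $M\setminus S$ is poor.
Otherwise, we could give group~$2$ a side that at least half of its members accept, and give the other side to group~$1$.
In particular, $\emptyset$ is poor, since $M$ is not.

Order the goods uniformly at random.
Let $X$ be the longest poor prefix, let $v$ be the next good, and let $Z$ be the set of goods after $v$.
Since $X\cup\{v\}$ is not poor, $Z$ is poor.
Thus, for every order, fewer than $2hn_1$ agents of group~$1$ accept $X$ or $Z$.
On the other hand, every prefix $S$ satisfies $S\subseteq X$ or $M\setminus S\subseteq Z$.
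By Lemma~\ref{lem:order}, each agent therefore accepts $X$ or $Z$ with probability at least $2h$, a contradiction.

For the upper bound, let $t$ be a positive integer and take $2t+1$ goods.
For every set $J$ of $t$ goods, each group has an agent with utility $t+1$ for each good in $J$ and $t$ for each other good.
Her MMS is $t(t+1)$.
In any allocation, the bundle of some group is contained in a set $S$ of exactly $t$ goods, and the agent corresponding to $J$ has utility $t^2+|S\cap J|$ for $S$.

If $\varepsilon=0$, only the agent with $J=S$ accepts $S$.
Hence $h(0)\le1/\binom{2t+1}{t}$ for every $t$, and so $h(0)=0$.
If $0<\varepsilon\le1/8$, let $t=\lfloor1/(4\varepsilon)\rfloor-1$.
An agent accepts $S$ only if
\[
|S\cap J|\ge t-\varepsilon t(t+1)\ge\frac{3t}{4}.
\]
For a uniformly random $J$, the expectation of $|S\cap J|$ is less than $t/2$.
Hoeffding's inequality for sampling without replacement \citep{Hoeffding63} bounds the probability of exceeding the expectation by $\gamma t$ by $\exp(-2\gamma^2t)$.
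Taking $\gamma=1/4$, we get $h(\varepsilon)\le\exp(-t/8)=\exp(-\Omega(1/\varepsilon))$.
For $1/8<\varepsilon\le1/2$, it is enough to use the bound $h(\varepsilon)\le2/3$ given by the example in the introduction.
\end{proof}

\section{Conclusion}

We have shown that two thirds of each of two groups can always receive one of their two favorite goods, as Segal-Halevi and Suksompong conjectured.
We also determined the leading term of the dissatisfied fraction for $1$-of-best-$c$ fairness and for the $1$-out-of-$c$ MMS with binary utilities, and showed that a positive fraction of each group can be guaranteed $q$-MMS exactly when $q<1$.

Several questions remain.
Theorem~\ref{thm:main-c} is asymptotic, so it does not give the exact fraction for any fixed $c\ge3$.
For the $1$-out-of-$c$ MMS with additive utilities, Proposition~\ref{prop:additive} leaves a gap of a factor of $2$.
We do not know whether Corollary~\ref{cor:q} can be strengthened to give $1/2$-MMS to two thirds of each group.
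Finally, for $k\ge3$ groups, is there always a $k/(2k-1)$-democratic $1$-of-best-$k$ allocation?
A positive answer would generalize both Theorem~\ref{thm:main-two} and the theorem of \citet{LinZe26} on uniform hypergraphs.

\end{document}
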